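\documentclass{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{cor}[dfn]{Corollary}
\newtheorem{lem}[dfn]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[dfn]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{{\mathbb{R}^n}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zn}{{\mathbb{Z}^n}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\p}{{p(\cdot)}}
\newcommand{\q}{{q(\cdot)}}
\newcommand{\w}{{\boldsymbol{w}}}
\newcommand{\Sn}{\mathcal{S}(\Rn)}
\newcommand{\SSn}{\mathcal{S}'(\Rn)}
\newcommand{\Plog}{\mathcal{P}^{\log}(\Rn)}
\newcommand{\W}{\mathcal{W}^\alpha_{\alpha_1,\alpha_2}(\Rn)}
\newcommand{\Ew}{\mathcal{E}^{\w,u(\cdot)}_{\p,\q}(\Rn)}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Xq}{{X(\ell_q)}}
\newcommand{\num}{{\nu,m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
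\newcommand{\step}[1]{\par\smallskip\underline{#1 step:}}

\begin{document}

\title[Sharp conditions on atoms and molecules]{Sharp conditions on atoms and molecules for variable exponent Triebel-Lizorkin-Morrey spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how much smoothness, cancellation and decay is needed in atomic and molecular decompositions of Triebel-Lizorkin-Morrey spaces with variable exponents. The theorem of Caetano and Kempka is proved under weaker hypotheses, for all 2-microlocal weights. For variable smoothness the conditions on derivatives and moments are necessary and sufficient. If the smoothness has a limit at infinity, we also find the exact critical order of decay. It contains a nonlocal term, which is the only place where the Morrey exponent appears. The critical number of moments for convergence in the space of tempered distributions is obtained as well.
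\end{abstract}

\maketitle

\section{Introduction}

The Triebel-Lizorkin-Morrey spaces $\Ew$, with variable exponents and a weight sequence $\w\in\W$, were introduced by Caetano and Kempka in \cite{CK18} and characterized by atoms and molecules in \cite{CK19}. Every element of the space has a decomposition into atoms of any prescribed order. The restrictions come from the converse direction, the synthesis estimate
\begin{equation}\label{synth}
\Big\|\sum_{\nu,m}\lambda_\num\mu_\num\Big\|_{\Ew}\le c\,\|\lambda\|_{e^{\w,u(\cdot)}_{\p,\q}}
\end{equation}
for molecules with $K$ derivatives, vanishing moments of order less than $L$, and decay of order $M$. In \cite[Theorem 5.21]{CK19} it is assumed that $K>\alpha_2$ and, at least, that
\begin{equation}\label{old}
L>\sigma_{p^-,q^-}-\alpha_1+nc_\infty,\qquad M>L+2n+2\alpha+\sigma_{p^-,q^-}+nc_\infty,
\end{equation}
where $c_\infty=(\sup(1/p-1/u)-1/p_\infty)_+$. In addition, either $L>n/\inf u-\alpha_1$ or $\sup(1-p/u)<p^-$ is required.

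Our aim is to find the conditions which \eqref{synth} really needs. Put
\begin{equation}\label{Jtheta}
J(x):=\frac{n}{\min\{1,p(x),q(x)\}},\qquad \theta(x):=\frac{n(1-p(x))_+}{u^*(x)},
\end{equation}
where $u^*$ is the upper semicontinuous envelope of $u$, and let $J^+:=\sup J$. Theorem \ref{main} shows, in particular, that
\[
K>\alpha_2,\qquad L>\sigma_{p^-,q^-}-\alpha_1,\qquad M>n+\sigma_{p^-,q^-}+\max\{\alpha,-\alpha_1\}
\]
always suffice. Thus $c_\infty$ and the additional alternative disappear, and $M$ no longer depends on $L$.

For variable smoothness, $w_j=2^{js(\cdot)}$, we get much more. Suppose that $s$ has a limit at infinity. Then \eqref{synth} holds if
\begin{equation}\label{local}
K>s^+,\qquad \min\{L+n,M\}>\sup_x\big(J(x)-s(x)\big),\qquad M>J^+
\end{equation}
and
\begin{equation}\label{nonlocal}
M>n+s^++\sup_x\big(\theta(x)-s(x)\big).
\end{equation}
Conversely, \eqref{synth} implies \eqref{local}, with the strict inequalities, and it implies \eqref{nonlocal} with $\ge$ in place of $>$. At equality both outcomes occur. For atoms, and for molecules when $s$ is constant, we obtain necessary and sufficient conditions with no exceptional case; see Corollary \ref{iff}. No regularity of $u$ is assumed anywhere.

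Condition \eqref{nonlocal} deserves a comment. It compares the parameters at two different points, because the tails of molecules located where $s$ is small reach the region where $s$ is large. It follows from \eqref{local} when $s$ is constant, and it appears to be new already for the spaces $F^{s(\cdot)}_{\p,\q}(\Rn)$, that is, for $u=p$. For general 2-microlocal weights we do not claim that our condition on $M$ is optimal.

The function $\theta$ also governs the convergence of molecular series in $\SSn$. For constant exponents, \cite[Theorems 5.6 and 5.14]{CK19} give the two incomparable conditions $L>n/u-s$ and $L>\sigma_p-s$. Theorems \ref{conv} and \ref{nec2} show that the threshold is $n(1-p)_+/u-s$, and $\sup(\theta-s)$ in the variable case. The number $n(1-p)_+/u$ is known from work of Haroske, Moura and Skrzypczak \cite{HMS16,HMS20} as the critical smoothness for embeddings into $L_1^{\rm loc}$.

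Let us describe the other work closest to ours. For $F^s_{p,q}$ with constant exponents, sufficient conditions of the form \eqref{local} go back to Frazier and Jawerth \cite{FJ}. Bu, Hyt\"onen, Yang and Yuan \cite{BHYY2,BHYY3} obtained such conditions for Triebel-Lizorkin-type spaces with constant exponents, and showed in \cite{BHYY2} that they are necessary for almost diagonal matrices on $\dot f^s_{p,q}$ when $q\ge\min\{1,p\}$. Our necessity results concern the molecules themselves and include $q<\min\{1,p\}$. The pointwise quantity $J(x)-n-s(x)$ is due to Diening, H\"ast\"o and Roudenko \cite{DHR}. They treat $u=p$ and $s\ge0$ with a limit at infinity, even allow the number of moments to depend on the cube, and take $M$ sufficiently large. Sufficient conditions for related variable scales are given in \cite{AC16,AC20,YZY}.

Sections 2--4 contain the definitions and a convolution inequality. Sufficiency is proved in Section 5 and necessity in Section 6.

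\section{Preliminaries}

\subsection{General notation}
For $\nu\in\Z$ and $m\in\Zn$ let $x_\num:=2^{-\nu}m$. The closed cube with centre $x_\num$ and side $2^{-\nu}$ is $Q_\num$, and $\chi_\num$ is its characteristic function. We also use the nested cubes $D_\num:=2^{-\nu}(m+[0,1)^n)$. The concentric dilate of a cube or ball $Q$ by the factor $d$ is $dQ$. Open balls are written $B_r(x)$, and $B_r:=B_r(0)$. We put $t_+:=\max\{t,0\}$,
\[
\sigma_r:=\frac n{\min\{1,r\}}-n,\qquad \sigma_{r,t}:=\frac n{\min\{1,r,t\}}-n,
\]
and $\mathfrak p_A(\phi):=\sup_x(1+|x|)^A\sum_{|\beta|\le A}|D^\beta\phi(x)|$ for $\phi\in\Sn$. The supremum and infimum of a continuous function $g$ are $g^+$ and $g^-$. Constants implicit in $\lesssim$ and $\approx$ may depend on the exponents, the weights and other fixed parameters.

\subsection{Variable exponent Lebesgue spaces}
We write $g\in C^{\log}_{\rm loc}(\Rn)$ if
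\[
|g(x)-g(y)|\le \frac{c}{\log(e+1/|x-y|)},\qquad x,y\in\Rn .
\]
Such a function is bounded and uniformly continuous, and
\begin{equation}\label{logH}
r^{g(x)}\approx r^{g(y)}\qquad\text{if } |x-y|\lesssim r\lesssim 1.
\end{equation}
A positive function $p$ belongs to $\Plog$ if $1/p\in C^{\log}_{\rm loc}(\Rn)$ and $|1/p(x)-1/p_\infty|\le c/\log(e+|x|)$ for some $p_\infty$. All our exponents are bounded, and $L_\p$ has the quasi-norm
\[
\|f\|_\p:=\inf\Big\{t>0:\int_\Rn|f(x)/t|^{p(x)}dx\le1\Big\}.
\]
We use H\"older's inequality in these spaces and the following estimate for $p\in\Plog$, valid also for cubes (\cite[Corollary 4.5.9]{DHHR}, \cite[Lemma 2.2]{CK19}):
\begin{equation}\label{balls}
\|\chi_{B_r(x)}\|_\p\approx
\begin{cases} r^{n/p(y)},& r\le1,\ y\in B_r(x),\\ r^{n/p_\infty},& r\ge1.\end{cases}
\end{equation}
Let $\eta_{\nu,R}(x):=2^{\nu n}(1+2^\nu|x|)^{-R}$.

\begin{lem}[{\cite[Theorem 3.2]{DHR}}]\label{DHRlem}
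If $p,q\in\Plog$ are bounded, $p^-,q^->1$ and $R>n$, then
\[
\big\|\,\|(\eta_{\nu,R}*f_\nu)_{\nu\ge0}\|_{\ell_\q}\big\|_\p\lesssim\big\|\,\|(f_\nu)_{\nu\ge0}\|_{\ell_\q}\big\|_\p .
\]
\end{lem}

\section{Variable exponent Morrey spaces}

From now on $p,q\in\Plog$, $q^+<\infty$, and $u$ is measurable with $p(x)\le u(x)\le\sup u<\infty$. These are the assumptions under which $\Ew$ is defined in \cite{CK18,CK19}. The functions $J$ and $\theta$ are given by \eqref{Jtheta}, with $u^*(x):=\lim_{r\to0}\sup_{B_r(x)}u$. Note that $J$ is uniformly continuous, $J^+=n+\sigma_{p^-,q^-}$ and $n+\theta\le J$.

\begin{dfn}
The Morrey space $X:=M^{u(\cdot)}_\p(\Rn)$ and the space $\Xq$ of sequences of functions are defined by the finiteness of
\begin{align*}
\|f\|_X&:=\sup_{x\in\Rn,\,r>0}r^{n/u(x)-n/p(x)}\|f\chi_{B_r(x)}\|_\p,\\
\|(f_\nu)\|_\Xq&:=\Big\|\Big(\sum_{\nu\ge0}|f_\nu|^\q\Big)^{1/\q}\Big\|_X .
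\end{align*}
\end{dfn}

Raising functions to a power $t$ and dividing $p,q,u$ by $t$ raises these quasi-norms to the power $t$. Hence, with $\varrho:=\min\{1,p^-,q^-\}$, sequences $F_l$ of nonnegative functions satisfy
\begin{equation}\label{tri}
\Big\|\sum_lF_l\Big\|_\Xq^\varrho\le\sum_l\|F_l\|_\Xq^\varrho .
\end{equation}

For $E=\Rn$ the next inequality is proved in \cite[Theorem 3.3]{CK18} when $t=1$ and $R>n+nc_\infty$. We use the same decomposition into annuli. The term $c_\infty$ is removed by a second bound for averages over large balls, and the set $E$ will allow us to exploit the local values of the exponents.

\begin{thm}\label{eta}
Let $R>n$ and $t>0$, and let $E\subset\Rn$ be measurable with $\inf_E\min\{p,q\}>t$. Put $T_\nu f:=\chi_E(\eta_{\nu,R}*|f\chi_E|^t)^{1/t}$. Then
\[
\|(T_\nu f_\nu)\|_\Xq\lesssim\|(f_\nu)\|_\Xq .
\]
The scalar estimate $\|T_0f\|_X\lesssim\|f\|_X$ requires only $\inf_Ep>t$.
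\end{thm}

\begin{proof}
\underline{First step:} The last assertion follows from the first by taking for $q$ a large constant. We may assume that $t=1$, that $f_\nu\ge0$ vanishes outside $E$, and that $\|(f_\nu)\|_\Xq=1$. Let $t_1:=\inf_E\min\{p,q\}>1$. The exponents $\tilde p:=\max\{p,t_1\}$ and $\tilde q:=\max\{q,t_1\}$ satisfy the hypotheses of Lemma \ref{DHRlem} and agree with $p$ and $q$ on $E$.

Fix a ball $B=B_r(x_0)$ which meets $E$ and put $\tau:=n/p(x_0)-n/u(x_0)$. By Lemma \ref{DHRlem},
\[
r^{-\tau}\big\|\,\|(T_\nu(f_\nu\chi_{2B}))_\nu\|_{\ell_\q}\big\|_\p\lesssim r^{-\tau}(2r)^\tau\lesssim1 .
\]

\step{Second} Let $F:=\sup_\nu f_\nu$, $\rho_i:=2^{i+1}r$ and $A(\rho):=\rho^{-n}\int_{B_\rho(x_0)}F$. If $x\in B$, $i\ge1$ and $|y-x_0|\ge\rho_i/2$, then $\sum_\nu\eta_{\nu,R}(x-y)\lesssim\rho_i^{-n}\min\{1,\rho_i^{n-R}\}$. Since $q>1$ on $E$, it remains to show that
\begin{equation}\label{annuli}
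r^{-\tau}\|\chi_{B\cap E}\|_\p\sum_{i\ge1}\min\{1,\rho_i^{n-R}\}A(\rho_i)\lesssim1 .
\end{equation}
H\"older's inequality gives $A(\rho)\lesssim\rho^{\tau-n}\|\chi_{B_\rho(x_0)}\|_{\tilde p'(\cdot)}$. For $r\le\rho\le1$ we apply \eqref{balls} at a point of $B\cap E$ and then \eqref{logH}, and get $A(\rho)\lesssim\rho^{-n/u(x_0)}$. For $\rho\ge1$ we get $A(\rho)\lesssim\rho^{-b}$ with $b:=n/\tilde p_\infty-\tau$. But the integral of $F$ over any unit ball is $\lesssim1$, again by H\"older's inequality. Covering by unit balls, we conclude that
\[
A(\rho)\lesssim\min\{1,\rho^{-b}\},\qquad\rho\ge1 .
\]
If $r\le1$, the left-hand side of \eqref{annuli} is therefore at most a constant times
\[
r^{n/u(x_0)}\Big(\sum_{\rho_i\le1}\rho_i^{-n/u(x_0)}+\sum_{\rho_i>1}\rho_i^{n-R}\Big)\lesssim\sum_{i\ge1}2^{-in/\sup u}+1 .
\]
If $r>1$, it is at most a constant times $\sum_i\rho_i^{n-R}r^b\min\{1,\rho_i^{-b}\}$. This is bounded, because $r^b\min\{1,\rho_i^{-b}\}\le1$ for either sign of $b$.
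\end{proof}

\begin{cor}\label{disc}
If $R>J^+$ and $h_{j,k}\ge0$, then
\[
\Big\|\Big(\sum_kh_{j,k}(1+2^j|\cdot-x_{j,k}|)^{-R}\Big)_j\Big\|_\Xq\approx\Big\|\Big(\sum_kh_{j,k}\chi_{j,k}\Big)_j\Big\|_\Xq ,
\]
and the same holds with $\chi_{D_{j,k}}$ in place of $\chi_{j,k}$. In particular $(1+|\cdot|)^{-R}\in X$, and $\|\chi_{3D_{j,k}}\|_X\approx\|\chi_{D_{j,k}}\|_X$ for $j\ge0$.
\end{cor}

\begin{proof}
One inequality holds pointwise. For the other choose $t\in(n/R,\varrho)$. The $t$-th power of the $j$-th function on the left is $\lesssim\eta_{j,Rt}*(\sum_kh_{j,k}\chi_{j,k})^t$, for either family of cubes. Apply Theorem \ref{eta} with $E=\Rn$. Finally, $\chi_{0,0}\in X$ by \eqref{balls}.
\end{proof}

\section{2-microlocal Triebel-Lizorkin-Morrey spaces and local means}

\begin{dfn}
Let $\alpha\ge0$ and $\alpha_1\le\alpha_2$. A sequence $\w=(w_j)_{j\ge0}$ of positive measurable functions belongs to $\W$ if, for all $j,x,y$,
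\[
w_j(x)\le Cw_j(y)(1+2^j|x-y|)^\alpha,\qquad 2^{\alpha_1}w_j(x)\le w_{j+1}(x)\le2^{\alpha_2}w_j(x).
\]
Its lower smoothness is $s_\w(x):=\inf_j\log_2(w_{j+1}(x)/w_j(x))\ge\alpha_1$. We put
\[
\Theta:=\sup_{x\in\Rn}\big(\theta(x)-s_\w(x)\big).
\]
\end{dfn}

By \emph{variable smoothness} we mean the case $w_j=2^{js(\cdot)}$ with $s\in C^{\log}_{\rm loc}(\Rn)$. From $2^j\le(1+2^j|x-y|)/\min\{1,|x-y|\}$ we get
\begin{equation}\label{sweight}
2^{j|s(x)-s(y)|}\lesssim(1+2^j|x-y|)^{|s(x)-s(y)|}.
\end{equation}
So in this case $s_\w=s$, and we can take $\alpha_1=s^-$, $\alpha_2=s^+$, $\alpha=s^+-s^-$.

Fix $\varphi_0,\varphi\in\Sn$, supported in $\{|\xi|\le2\}$ and $\{1/2\le|\xi|\le2\}$ and without zeros in $\{|\xi|\le5/3\}$ and $\{3/5\le|\xi|\le5/3\}$, respectively. Let $\varphi_j:=\varphi(2^{-j}\cdot)$ for $j\ge1$, and let $\varphi_j^\vee$ be the inverse Fourier transform of $\varphi_j$.

\begin{dfn}
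For $\w\in\W$, the space $\E:=\Ew$ consists of all $f\in\SSn$ with
$\|f\|_\E:=\|(w_j\,(\varphi_j^\vee*f))_j\|_\Xq<\infty$.
\end{dfn}

For the lower bounds in Section 6 we need the following special case of the characterization in \cite[Theorem 4.5]{CK18}.

\begin{thm}\label{means}
Let $b\in C_c^\infty(\Rn)$ with $\int b\ne0$, let $R\in\N$ with $R>\alpha_2$, and put $\kappa:=\Delta^Rb$ and $\kappa_j:=2^{jn}\kappa(2^j\cdot)$. Then $\|(w_j\,(\kappa_j*f))_{j\ge1}\|_\Xq\lesssim\|f\|_\E$ for all $f\in\SSn$.
\end{thm}

\section{Atomic and molecular characterizations}

Throughout this section $\w\in\W$.

\begin{dfn}
For complex numbers $\lambda=(\lambda_\num)_{\nu\in\N_0,m\in\Zn}$ put
\[
g_\nu(\lambda):=\sum_mw_\nu(x_\num)|\lambda_\num|\chi_\num,\qquad\|\lambda\|_e:=\|(g_\nu(\lambda))_\nu\|_\Xq .
\]
The space $e:=e^{\w,u(\cdot)}_{\p,\q}$ consists of all $\lambda$ with $\|\lambda\|_e<\infty$.
\end{dfn}

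\begin{dfn}
Let $K,L\in\N_0$, $M>0$ and $d>1$. A function $\mu_\num\in C^K(\Rn)$ is a $[K,L,M]$-molecule for $Q_\num$ if
\[
|D^\beta\mu_\num(x)|\le2^{\nu|\beta|}(1+2^\nu|x-x_\num|)^{-M},\qquad|\beta|\le K,
\]
and, when $\nu\ge1$, $\int x^\beta\mu_\num(x)\,dx=0$ for $|\beta|<\min\{L,M-n\}$. It is a $[K,L,d]$-atom if it is supported in $dQ_\num$, satisfies $|D^\beta\mu_\num|\le2^{\nu|\beta|}$ for $|\beta|\le K$ and, when $\nu\ge1$, has vanishing moments for $|\beta|<L$.
\end{dfn}

The restriction $|\beta|<M-n$ discards only those moments whose existence the decay does not guarantee. It is void in the range \eqref{old}. An atom is a fixed multiple of a molecule for every $M$. One half of the characterization needs no improvement.

\begin{thm}[{\cite[Theorem 5.5]{CK19}}]\label{analysis}
Let $K,L\in\N_0$ and $d>1$. Every $f\in\E$ is the sum in $\SSn$ of a series $\sum_\nu\sum_m\lambda_\num a_\num$ with $[K,L,d]$-atoms $a_\num$ and $\|\lambda\|_e\lesssim\|f\|_\E$.
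\end{thm}

For the other half we begin with a form of the classical convolution estimates (cf.\ \cite{FJ,BHYY3}) in which no decay is lost.

\begin{lem}\label{mol}
Let $\mu_\num$ be a $[K,L,M]$-molecule with $M>n$. Let $N\le L+n$, $N<M$ and $A:=L+\lceil M\rceil$. For $\phi\in\Sn$ and $0\le j\le\nu$,
\begin{equation}\label{mol1}
|(2^{jn}\phi(2^j\cdot)*\mu_\num)(x)|\lesssim\mathfrak p_A(\phi)\,2^{-(\nu-j)N}(1+2^j|x-x_\num|)^{-M}.
\end{equation}
For $j>\nu$,
\begin{equation}\label{mol2}
|(\varphi_j^\vee*\mu_\num)(x)|\lesssim2^{-(j-\nu)K}(1+2^\nu|x-x_\num|)^{-M}.
\end{equation}
\end{lem}

\begin{proof}
In \eqref{mol1} we may assume $\mathfrak p_A(\phi)=1$ and $N\ge n$, with $N=n$ if $l:=\nu-j$ is zero. After a translation and a dilation we have to estimate $\phi*\mu$, where $|\mu(y)|\le(1+2^l|y|)^{-M}$ and the moments of $\mu$ of order less than $N-n$ vanish. Let $P$ be the Taylor polynomial of $y\mapsto\phi(x-y)$ at $0$ of degree $\lceil N-n\rceil-1$, with $P=0$ if $N=n$. Put $Z:=1+|x|$. Then
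\[
|\phi(x-y)-P(y)|\lesssim Z^{-M}|y|^{N-n}+|\phi(x-y)|\chi_{\{|y|>Z/2\}} .
\]
For $|y|\le1/2$ this is Taylor's formula. For $|y|>1/2$ one estimates $\phi(x-y)$ and each term of $P$ separately. Integration against $|\mu|$ gives a constant times $Z^{-M}(2^{-lN}+2^{-lM})$, since $n\le N<M$. This proves \eqref{mol1}.

For \eqref{mol2}, all moments of $\varphi_j^\vee$ vanish, so we may subtract from $y\mapsto\mu_\num(x-y)$ its Taylor polynomial of degree $K-1$ at $0$. The remainder is
\[
\lesssim(2^\nu|y|)^K(1+2^\nu|y|)^M(1+2^\nu|x-x_\num|)^{-M},
\]
and we integrate this against $|\varphi_j^\vee(y)|$.
\end{proof}

The Morrey exponent enters our conditions only through the next lemma.

\begin{lem}\label{sums}
For $\nu\in\N_0$ and $l\in\Zn$,
\[
\Lambda_{\nu,l}(\lambda):=\sum_{m:\,x_\num\in Q_{0,l}}|\lambda_\num|\lesssim w_0(l)^{-1}\,2^{\nu(n+\Theta)}\|g_\nu(\lambda)\|_X .
\]
\end{lem}

\begin{proof}
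Let $g:=g_\nu(\lambda)$ have quasi-norm $1$. For $z\in2Q_\num$, the ball with centre $z$ and radius $2\sqrt n\,2^{-\nu}$ contains $Q_\num$. Testing with it and using \eqref{logH} and \eqref{balls}, we get $w_\nu(x_\num)|\lambda_\num|\lesssim2^{\nu n/u(z)}$. Taking the infimum over $z$ shows that $g(y)\lesssim2^{\nu n/u^*(y)}$ a.e. Use $g=g^{p}g^{1-p}$ where $p<1$, and $g\le1+g^p$ elsewhere. This gives
\[
g(y)\lesssim2^{\nu\theta(y)}\big(1+g(y)^{p(y)}\big)\qquad\text{a.e.}
\]
If $x_\num\in Q_{0,l}$ and $y\in Q_\num$, then $w_\nu(x_\num)\approx w_\nu(y)\gtrsim2^{\nu s_\w(y)}w_0(l)$. Hence
\begin{align*}
w_0(l)\Lambda_{\nu,l}(\lambda)&\lesssim2^{\nu n}\int_{2Q_{0,l}}2^{-\nu s_\w(y)}g(y)\,dy\\
&\lesssim2^{\nu(n+\Theta)}\int_{2Q_{0,l}}\big(1+g(y)^{p(y)}\big)dy\lesssim2^{\nu(n+\Theta)}.\qedhere
\end{align*}
\end{proof}

\begin{thm}\label{conv}
Let $\mu_\num$ be $[K,L,M]$-molecules with $L>\Theta$ and $M>n+\max\{\alpha,\Theta\}$. Then, with $A:=L+\lceil M\rceil$,
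\[
\sum_{\nu,m}|\lambda_\num\langle\mu_\num,\phi\rangle|\lesssim\mathfrak p_A(\phi)\sup_\nu\|g_\nu(\lambda)\|_X,\qquad\phi\in\Sn .
\]
So $\sum_{\nu,m}\lambda_\num\mu_\num$ converges unconditionally in $\SSn$ whenever the supremum is finite, and in particular for $\lambda\in e$.
\end{thm}

\begin{proof}
Choose $N$ with $n+\Theta<N<\min\{L+n,M\}$. By \eqref{mol1} with $j=0$, the left-hand side is $\lesssim\mathfrak p_A(\phi)\sum_\nu2^{-\nu N}\sum_l\Lambda_{\nu,l}(\lambda)(1+|l|)^{-M}$. Apply Lemma \ref{sums} and $w_0(l)^{-1}\lesssim(1+|l|)^\alpha$.
\end{proof}

Since $\Theta\le\min\{n/\inf u,\sigma_{p^-}\}-\alpha_1$, this contains both convergence theorems of \cite{CK19} for the exponents considered here.

We split the synthesis estimate into two operations. The first moves coefficients to coarser levels. It is local, so only the pointwise values of the parameters matter.

\begin{lem}\label{coarse}
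Let $N>\sup(J-s_\w)$ and
\[
\gamma_{j,k}:=\sum_{\nu\ge j}2^{-(\nu-j)N}\sum_{m:\,x_\num\in Q_{j,k}}|\lambda_\num| .
\]
Then $\|\gamma\|_e\lesssim\|\lambda\|_e$.
\end{lem}

\begin{proof}
\underline{First step:} Choose $\eps>0$ with $N+s_\w\ge J+4\eps$. Choose $j_0$ such that $J$ oscillates by at most $\eps$ on every cube $2Q_{j,k}$ with $j\ge j_0$. Put
\[
E_i:=\{x:J(x)\le n+i\eps\},\qquad t_i:=\frac n{n+(i+1)\eps},\qquad 0\le i\le I,
\]
where $I$ is so large that $E_I=\Rn$. Theorem \ref{eta} applies to $E_i$, $t_i$ and $R=n+1$. Call the corresponding operators $T^i_j$.

Given $j\ge j_0$ and $k$, take the least $i$ with $2Q_{j,k}\subset E_i$. On this cube $J\ge n+(i-2)\eps$, and so $N+s_\w\ge n/t_i+\eps$. Write $h_\num:=w_\nu(x_\num)|\lambda_\num|$. Since $t_i<1$, we obtain for $x\in Q_{j,k}$
\begin{align*}
w_j(x_{j,k})\gamma_{j,k}&\lesssim\sum_{l\ge0}2^{-l(n/t_i+\eps)}\sum_{m:\,x_{j+l,m}\in Q_{j,k}}h_{j+l,m}\\
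&\le\sum_{l\ge0}2^{-l\eps}\Big(2^{jn}\int_{2Q_{j,k}}g_{j+l}(\lambda)^{t_i}\Big)^{1/t_i}
\lesssim\sum_{l\ge0}2^{-l\eps}\,T^i_j\big(g_{j+l}(\lambda)\big)(x).
\end{align*}
Thus $g_j(\gamma)\lesssim\sum_{i=0}^I\sum_{l\ge0}2^{-l\eps}T_j^i(g_{j+l}(\lambda))$. Theorem \ref{eta}, applied for each $i$ and $l$, and \eqref{tri} give $\|(g_j(\gamma))_{j\ge j_0}\|_\Xq\lesssim\|\lambda\|_e$.

\step{Second} The cubes $Q_{j+1,k'}$ with $|k'-2k|_\infty\le1$ cover $Q_{j,k}$. Hence $\gamma_{j,k}\le|\lambda_{j,k}|+2^{-N}\sum_{k'}\gamma_{j+1,k'}$, and Corollary \ref{disc} yields
\[
\|g_j(\gamma)\|_X\lesssim\|g_j(\lambda)\|_X+\|g_{j+1}(\gamma)\|_X .
\]
This takes care of the finitely many levels $j<j_0$.
\end{proof}

The second operation attaches tails to the coefficients without changing their level. For variable smoothness we write
\[
\omega:=\limsup_{|x|\to\infty}s(x)-\liminf_{|x|\to\infty}s(x).
\]

\begin{lem}\label{tails}
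Let $S_j\gamma(x):=\sum_k|\gamma_{j,k}|(1+2^j|x-x_{j,k}|)^{-M}$. Suppose that
\begin{equation}\label{Ma}
M>J^++\alpha,
\end{equation}
or that $w_j=2^{js(\cdot)}$ with $s\in C^{\log}_{\rm loc}(\Rn)$ and
\begin{equation}\label{Mb}
M>\max\{J^+,\ n+s^++\Theta,\ n+\sigma_{p_\infty}+\omega\}.
\end{equation}
Then $\|(w_jS_j\gamma)_j\|_\Xq\lesssim\|\gamma\|_e$.
\end{lem}

\begin{proof}
\underline{First step:} Let $\|\gamma\|_e=1$ and $h_{j,k}:=w_j(x_{j,k})|\gamma_{j,k}|$. We have
\[
w_j(x)S_j\gamma(x)\lesssim\sum_kh_{j,k}(1+2^j|x-x_{j,k}|)^{\alpha-M},
\]
so under \eqref{Ma} the claim follows from Corollary \ref{disc}.

Now assume \eqref{Mb}. Choose $\eps>0$ such that $M-3\eps$ still satisfies it, and $\delta>0$ such that $|s(x)-s(y)|\le\eps$ for $|x-y|\le\delta$. By \eqref{sweight}, the terms with $|x-x_{j,k}|\le\delta$ can be treated as above, with $\eps$ in place of $\alpha$. The sum of the other terms is at most a constant times
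\begin{equation}\label{far}
2^{j(s(x)-M)}\sum_{l\in\Zn}\Lambda_{j,l}(\gamma)(1+|x-l|)^{-M}.
\end{equation}
It suffices to bound \eqref{far} by $2^{-j\eps}H(x)$, where $H$ is independent of $j$ and $\|H\|_X\lesssim1$.

\step{Second} Define $t<\min\{1,p_\infty\}$ by $n/t=n+\sigma_{p_\infty}+\eps$. Let $E$ be the complement of a ball so large that $\inf_Ep>t$ and $s$ oscillates by at most $\omega+\eps$ on $E$. Let $\Gamma:=\{l:2Q_{0,l}\subset E\}$; its complement in $\Zn$ is finite.

Lemma \ref{sums} gives $2^{j(s(x)-M)}\Lambda_{j,l}(\gamma)\lesssim2^{-j\eps}$ for all $x$ and $l$. Therefore the terms of \eqref{far} with $x\notin E$ or $l\notin\Gamma$ contribute $\lesssim2^{-j\eps}(1+|x|)^{-M}$, and $(1+|\cdot|)^{-M}\in X$.

\step{Third} Let $G:=\sup_jg_j(\gamma)$ and $c_l:=(\int_{2Q_{0,l}}G^t)^{1/t}$. For $x\in E$ and $l\in\Gamma$,
\[
2^{j(s(x)-M)}\Lambda_{j,l}(\gamma)\le2^{j(\omega+\eps-M)}\sum_{k:\,x_{j,k}\in Q_{0,l}}h_{j,k}\le2^{j(\omega+\eps+n/t-M)}c_l\le2^{-j\eps}c_l .
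\]
Moreover $\sum_{l\in\Gamma}c_l\chi_{0,l}\lesssim T_0G$, where $T_0$ is the operator of Theorem \ref{eta} for $E$, $t$ and $R=n+1$. By Corollary \ref{disc} and the scalar case of that theorem,
\[
\Big\|\sum_{l\in\Gamma}c_l(1+|\cdot-l|)^{-M}\Big\|_X\lesssim\|T_0G\|_X\lesssim\|G\|_X\le1.\qedhere
\]
\end{proof}

We can now prove the main sufficiency result.

\begin{thm}\label{main}
Let $\w\in\W$, $K,L\in\N_0$ and $M>0$ satisfy
\[
K>\alpha_2,\qquad\min\{L+n,M\}>\sup_{x\in\Rn}\big(J(x)-s_\w(x)\big).
\]
Assume \eqref{Ma} or, in the case of variable smoothness, \eqref{Mb}. Then, for all $\lambda\in e$ and all $[K,L,M]$-molecules $\mu_\num$, the series $f:=\sum_{\nu,m}\lambda_\num\mu_\num$ converges unconditionally in $\SSn$, and
\[
\|f\|_\E\le c\,\|\lambda\|_e
\]
with $c$ independent of $\lambda$ and of the molecules. The space $\E$ consists exactly of these sums, and $\|f\|_\E\approx\inf\|\lambda\|_e$, the infimum being taken over all such representations of $f$.
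\end{thm}

\begin{proof}
Choose $N$ strictly between $\sup(J-s_\w)$ and $\min\{L+n,M\}$, and let $\gamma$ be as in Lemma \ref{coarse}. Lemmas \ref{coarse} and \ref{tails} give
\begin{equation}\label{both}
\|(w_jS_j\gamma)_j\|_\Xq\lesssim\|\lambda\|_e .
\end{equation}
Since $w_0S_0\gamma\approx S_0\gamma(0)$ on $B_1$, it follows from \eqref{mol1} and \eqref{both} that
\[
\sum_{\nu,m}|\lambda_\num\langle\mu_\num,\phi\rangle|\lesssim\mathfrak p_A(\phi)S_0\gamma(0)\lesssim\mathfrak p_A(\phi)\|\lambda\|_e .
\]
This proves the convergence. Taking $\phi=\varphi_j^\vee(x-\cdot)$, we see that $(\varphi_j^\vee*f)(x)$ can be computed term by term at every $x$. By \eqref{mol1}, the levels $\nu\ge j$ together contribute $\lesssim S_j\gamma(x)$. For $\nu<j$ we use \eqref{mol2}, $|\lambda_\num|\le\gamma_\num$ and $w_j\le2^{(j-\nu)\alpha_2}w_\nu$. Altogether
\[
w_j|\varphi_j^\vee*f|\lesssim\sum_{l=0}^j2^{-l(K-\alpha_2)}w_{j-l}S_{j-l}\gamma .
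\]
Now \eqref{tri} and \eqref{both} give the estimate. The last assertion follows from Theorem \ref{analysis}.
\end{proof}

\begin{rem}
The conditions \eqref{old} imply \eqref{Ma} and $M>L+n>J^+-\alpha_1$, so Theorem \ref{main} contains \cite[Theorem 5.21]{CK19}. For a simple comparison let $p^-,q^-\ge1$, let $s$ be constant and let $L=0$. Then \eqref{old} asks for $s>nc_\infty$ and $M>2n+nc_\infty$, whereas $s>0$ and $M>n$ suffice.
\end{rem}

\section{Necessity of the conditions}

In this section $w_j=2^{js(\cdot)}$ with $s\in C^{\log}_{\rm loc}(\Rn)$. We say that \emph{synthesis holds} for a class of atoms or molecules if \eqref{synth} is true for all finite sums from that class. All molecules used below lie in $C_c^\infty(\Rn)$ and have vanishing moments of every order less than $L$. The counterexamples therefore do not rely on our convention about moments.

We first fix some test functions. Take an integer $R>\max\{K,s^+\}$ and $\delta\in(0,1/16)$, with $1+2\delta<d$ in the case of atoms. Choose $0\le b\in C_c^\infty(B_{1/8})$ with $b(x)=1+x_1^{L+2R}/(L+2R)!$ on $B_{2\delta}$. Define $\kappa$ and $\kappa_j$, $j\in\Z$, as in Theorem \ref{means}, so that $\partial_1^L\kappa=1$ on $B_{2\delta}$. Choose $b_0\in C_c^\infty(B_\delta)$ with $\int b_0=1$, and put
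\[
\psi:=\partial_1^Lb_0,\qquad\psi_\num:=\psi(2^\nu\cdot-m),\qquad\Psi_\nu:=\sum_m\psi_\num .
\]
For $j\le\nu$ the function $\kappa_j*\psi_\num$ vanishes outside $B_{2^{-j}/4}(x_\num)$, and integration by parts gives
\begin{equation}\label{test}
\kappa_j*\psi_\num=2^{-(\nu-j)(L+n)}\qquad\text{on }B_{\delta2^{-j}}(x_\num).
\end{equation}
In particular, for $\nu\ge0$, $\kappa_\nu*\Psi_\nu=1$ on a subset of $\T:=[0,1)^n$ of measure $|B_\delta|$. We also fix $\zeta\in C_c^\infty((1+2\delta)Q_{0,0})$ with $\sum_m\zeta(\cdot-m)=1$. In formulas for molecules, $c>0$ is a small normalizing constant, independent of the parameters that tend to infinity. Finally, independent random signs $\epsilon_v$ satisfy
\begin{equation}\label{signs}
\mathbb E\Big|\sum_v\epsilon_vz_v\Big|^r\ge\tfrac12\max_v|z_v|^r,\qquad r>0,
\end{equation}
because $\max\{|z+z_v|,|z-z_v|\}\ge|z_v|$.

The next lemma freezes the exponents and eliminates $u$. A \emph{periodic system} consists of coefficients and molecules (or atoms) on finitely many levels $\nu\ge0$ such that
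\[
\lambda_{\nu,m+2^\nu k}=\lambda_\num,\qquad\mu_{\nu,m+2^\nu k}=\mu_\num(\cdot-k),\qquad k\in\Zn .
\]
We require $\mu_\num\in C_c^\infty(\Rn)$, with vanishing moments of order less than $L$ also for $\nu=0$. Let $\Sigma$ be the closure of $\{(s(x),p(x),q(x)):x\in\Rn\}$. It is a compact subset of $\R\times(0,\infty)^2$.

\begin{lem}\label{freeze}
If synthesis holds, there is $C$ such that, for all $(s_0,p_0,q_0)\in\Sigma$ and all periodic systems, $f:=\sum\lambda_\num\mu_\num$ satisfies
\begin{equation}\label{per}
\big\|(2^{js_0}\kappa_j*f)_{j\ge0}\big\|_{L_{p_0}(\T,\ell_{q_0})}\le C\Big\|\Big(2^{\nu s_0}\sum_m\lambda_\num\chi_{D_\num}\Big)_\nu\Big\|_{L_{p_0}(\T,\ell_{q_0})}.
\end{equation}
\end{lem}

\begin{proof}
By monotone convergence we may restrict $j$ to a finite range. Both sides are then continuous in $(s_0,p_0,q_0)$, so we may assume that these are the values of $s,p,q$ at a point $x_0$. The constants below do not depend on $x_0$, on the system or on the range of $j$; the size required of the large integer $h$ may. Let $\Omega$ be the cube $D_{h,k}$ containing $x_0$, and call the cubes $D_{2h,m}$ cells. On $3\Omega$ the functions $s,p,q$ differ from $s_0,p_0,q_0$ by $O(1/h)$.

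\step{First} Let $G\ge0$ be bounded, measurable and $\Zn$-periodic, and let $G^h:=G(4^h\cdot)$. We claim that, for $W=\Omega$ or $W=3\Omega$ and all large $h$,
\begin{equation}\label{homog}
\|G^h\chi_W\|_X\approx\|G\|_{L_{p_0}(\T)}\|\chi_\Omega\|_X,
\end{equation}
with constants independent of $G$. Assume $\|G\|_{L_{p_0}(\T)}=1$. If $U\subset3\Omega$ is a nonempty union of cells, then $|\log|U||\lesssim h$. Hence, uniformly in $U$,
\[
\int_U\big(|U|^{-1/p_0}G^h(x)\big)^{p(x)}dx\approx\frac1{|U|}\int_UG^h(x)^{p(x)}dx=1+o(1).
\]
The same applies to the constant function $1$, so $\|G^h\chi_U\|_\p\approx\|\chi_U\|_\p$.

For $r\ge4^{-h}$, the cells of $W$ which meet $B_r(y)$ lie in $B_{(1+\sqrt n)r}(y)$. Thus the suprema defining $\|G^h\chi_W\|_X$ and $\|\chi_W\|_X$ are equivalent when both are restricted to $r\ge4^{-h}$. If $r<4^{-h}$ and $B_r(y)$ meets $W$, the corresponding terms of the two suprema are $\lesssim\|G\|_\infty4^{-hn/u(y)}$, by \eqref{balls}. On the other hand, testing with the ball of centre $y$ and radius $4\sqrt n\,2^{-h}$ gives $\|\chi_\Omega\|_X\gtrsim2^{-hn/u(y)}$. These terms are therefore
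\[
\lesssim\|G\|_\infty2^{-hn/\sup u}\|\chi_\Omega\|_X,
\]
which is negligible for large $h$. So $\|G^h\chi_W\|_X\approx\|\chi_W\|_X$, and Corollary \ref{disc} gives \eqref{homog}.

\step{Second} The function $\mu_\num(4^h\cdot)$ is a molecule (or atom) for $Q_{\nu+2h,m}$. Let $f_h$ be the finite sum of the terms $\lambda_\num\mu_\num(4^h\cdot)$ with $D_{\nu+2h,m}\subset3\Omega$. Since all supports are compact, $\kappa_{j+2h}*f_h=(\kappa_j*f)(4^h\cdot)$ on $\Omega$ for large $h$. For $x\in3\Omega$ and $0\le j\le h$ we have $2^{(j+2h)s(x)}\approx4^{hs_0}2^{js_0}$. For large $h$, the quasi-norms of $\ell_{q(x)}$ and $\ell_{q_0}$ also agree within a factor $2$ on vectors of our fixed finite length.

Let $F$ and $G$ be the pointwise $\ell_{q_0}$ quasi-norms of the sequences on the left and on the right of \eqref{per}. Theorem \ref{means} and \eqref{synth}, applied to $f_h$, give $\|F^h\chi_\Omega\|_X\lesssim\|G^h\chi_{3\Omega}\|_X$. Now use \eqref{homog}.
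\end{proof}

In the next proof, the superposition of sparse independent sets follows an idea of Christ and Seeger \cite{CS}, and the last step uses the classical complex Riesz products \cite{Zyg}.

\begin{thm}\label{nec1}
If synthesis holds for $[K,L,d]$-atoms, then $K>s^+$ and $L+n>\sup(J-s)$. If it holds for $[K,L,M]$-molecules, then all of \eqref{local} is true.
\end{thm}

\begin{proof}
Fix $(s_0,p_0,q_0)\in\Sigma$, and put $r:=\min\{p_0,q_0\}$ and $J_0:=n/\min\{1,r\}$. Since $\Sigma$ is compact, it suffices to prove
\begin{equation}\label{four}
K>s_0,\qquad L+n+s_0>J_0,\qquad M+s_0>J_0,\qquad M>J_0,
\end{equation}
using only atoms for the first two inequalities.

\step{First} Let $\mu\in C_c^\infty(\Rn)$ be a molecule (or atom) for $Q_{0,0}$ with vanishing moments of order less than $L$. For $I\in\N$ put $\mu^*:=\max_{0\le i\le I}2^{-is_0}|\kappa_{-i}*\mu|$. We show that
\begin{equation}\label{mustar}
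\|\mu^*\|_{L_r(\Rn)}\lesssim1,\qquad\text{uniformly in $\mu$ and $I$.}
\end{equation}
Take an integer $l>I$ with $\supp\mu^*\subset(-2^{l-1},2^{l-1})^n$. For $v\in\N$ let
\[
f_v:=2^{-vls_0}\sum_{m\in2^l\Zn}\mu(2^{vl}\cdot-m),\qquad A_v:=\T\cap\bigcup_{m\in2^l\Zn}D_{vl,m}.
\]
Then $|A_v|=2^{-ln}$. The translates of $\mu^*$ by $2^l\Zn$ have disjoint supports, so
\begin{equation}\label{block}
\int_\T\max_{vl-I\le j\le vl}|2^{js_0}\kappa_j*f_v|^r\,dx=2^{-ln}\|\mu^*\|_{L_r}^r .
\end{equation}
If $r=p_0$, then \eqref{per} for $f_1$ gives \eqref{mustar}.

If $r=q_0<p_0$, we apply \eqref{per} to $f:=\sum_{v=1}^{2^{ln}}\epsilon_vf_v$. The sets $A_v$ depend on disjoint blocks of binary digits and are therefore independent. Hence
\[
\int_\T\exp\Big(\sum_{v=1}^{2^{ln}}\chi_{A_v}\Big)dx\le(1+2\cdot2^{-ln})^{2^{ln}}\le\exp2 ,
\]
and the right-hand side of \eqref{per} is bounded independently of $l$. The $r$-th power of the left-hand side is at least $\sum_j\int_\T|2^{js_0}\kappa_j*f|^r$. The ranges of $j$ in \eqref{block} are disjoint, so by \eqref{signs} the expectation of this sum is at least $\frac12\|\mu^*\|_{L_r}^r$. This proves \eqref{mustar}.

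\step{Second} We apply \eqref{mustar} to
\begin{equation}\label{three}
c\,\psi,\qquad c\sum_{i=0}^I\epsilon_i2^{-iM}\psi_{-i,0},\qquad c\sum_{|k|\le I}(1+|k|)^{-M}\psi_{0,k}.
\end{equation}
The first function is an atom, and all three are molecules. By \eqref{test} and \eqref{signs} we have, respectively,
\begin{alignat*}{2}
\mu^*&\gtrsim2^{-i(L+n+s_0)}&\quad&\text{on }B_{\delta2^i},\quad 0\le i\le I,\\
\mathbb E(\mu^*)^r&\gtrsim2^{-ir(M+s_0)}&&\text{on }B_{\delta2^i},\quad 0\le i\le I,\\
\mu^*&\gtrsim(1+|k|)^{-M}&&\text{on }B_\delta(k),\quad|k|\le I.
\end{alignat*}
Integrate over dyadic annuli in the first two cases and over the disjoint balls in the third, and let $I\to\infty$. The resulting series must converge, so $L+n+s_0$, $M+s_0$ and $M$ all exceed $n/r$. For $r\le1$ these are the last three inequalities of \eqref{four}.

\step{Third} Take for $\mu_{0,m}$ the integer translates of the last function in \eqref{three}, with $\lambda_{0,m}=1$. Then $f=c\sum_{|k|\le I}(1+|k|)^{-M}\Psi_0$, and \eqref{per} forces $M>n$.

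Now let $q_0>1$ and put $\lambda_\num:=2^{-\nu s_0}$ for $0\le\nu<V$ and all $m$. The right-hand side of \eqref{per} equals $CV^{1/q_0}$. With $B:=\sum_kb_0(\cdot-k)$, consider the three families
\begin{align*}
\mu_\num&:=c\,2^{-\nu L}\partial_1^L\big(B\,\zeta(2^\nu\cdot-m)\big),\\
\mu_\num&:=c\,2^{-\nu M}\psi_{0,k},\quad\text{where }x_\num\in D_{0,k},\\
\mu_\num&:=c\,2^{-(V-\nu)K}\sum_{k:\ 2^{\nu-V}k-m\in[-1/2,1/2)^n}\psi_{V,k}.
\end{align*}
The first and the third consist of atoms, the second of molecules. The corresponding sums $f$ are
\[
c\sum_{\nu<V}2^{-\nu(L+s_0)}\Psi_0,\quad c\sum_{\nu<V}2^{-\nu(M+s_0-n)}\Psi_0,\quad c\,2^{-Vs_0}\sum_{\nu<V}2^{-(V-\nu)(K-s_0)}\Psi_V .
\]
If one of $L+s_0$, $M+s_0-n$, $K-s_0$ were nonpositive, the term $j=0$ or $j=V$ would make the left-hand side of \eqref{per} $\gtrsim V$. This is impossible for large $V$. We have now proved \eqref{four}, except for $K>s_0$ when $q_0\le1$.

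\step{Fourth} Suppose that $q_0\le1$ and $K\le s_0$. For integers $l\ge2$ and $0\le v\le V$ let
\[
P_v(x):=\prod_{k=1}^v\big(1+\mathrm iV^{-1/2}\cos(2\pi2^{kl}x_1)\big),\qquad\text{so that}\quad1\le|P_v|\le2 .
\]
We have $P_V-1=\sum_{a\ne0}c_a\exp(2\pi\mathrm i\xi_ax_1)$, where $a\in\{-1,0,1\}^V$, $\xi_a:=\sum_ka_k2^{kl}\ne0$, and $c_a$ does not depend on $l$. Let now $B$ be the $(K+L)$-fold periodic primitive of $P_V-1$ in $x_1$ with mean zero. Its derivatives up to order $K+L$ are bounded independently of $V$ and $l$. The atoms $\mu_{0,m}:=c\,\partial_1^L(B\,\zeta(\cdot-m))$ with $\lambda_{0,m}=1$ give $f=c\,\partial_1^LB$, and the right-hand side of \eqref{per} equals $C$. Moreover
\begin{align*}
2^{vlK}\kappa_{vl}*f(x)&=c\sum_{a\ne0}c_a\,\mathfrak m(2^{-vl}\xi_a)\exp(2\pi\mathrm i\xi_ax_1),\\
\mathfrak m(\xi)&:=(2\pi\mathrm i\xi)^{2R-K}\int b(y)\exp(-2\pi\mathrm i\xi y_1)\,dy .
\end{align*}
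Here $\mathfrak m$ is a Schwartz function with $\mathfrak m(0)=0$. Since $b\ge0$ is supported in $B_{1/8}$, also $\mathfrak m(-1)=\overline{\mathfrak m(1)}\ne0$. Let $1\le v\le V$ and $l\to\infty$. Then $2^{-vl}\xi_a$ tends to $0$, $\pm1$ or $\pm\infty$, according as the last nonzero entry of $a$ has index less than, equal to or greater than $v$. So, with $\vartheta:=\arg\mathfrak m(1)$ and uniformly in $x$,
\[
2^{vlK}\kappa_{vl}*f(x)=\mathrm ic\,|\mathfrak m(1)|V^{-1/2}\cos(2\pi2^{vl}x_1+\vartheta)P_{v-1}(x)+o(1).
\]
The sum $\sum_{v=1}^V|\cos(2\pi2^{vl}x_1+\vartheta)|$ is at most $V$ and has mean at least $V/2$. It is thus at least $V/4$ on a subset of $\T$ of measure at least $1/3$. Since $q_0\le1$ and $s_0\ge K$, the left-hand side of \eqref{per} is $\gtrsim V^{1/2}$ for large $l$. For large $V$ this is a contradiction.
\end{proof}

It remains to treat the conditions involving $\Theta$. We first show that the exponent in Lemma \ref{sums} is exact.

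\begin{lem}\label{extremal}
Let $\Theta'<\Theta$. There is a ball $U$ with the following property. For every large $\nu$ there is a nonnegative sequence $\lambda^{(\nu)}$, supported on the cubes $Q_\num\subset U$ of level $\nu$, such that
\[
\|\lambda^{(\nu)}\|_e\lesssim1,\qquad\sum_m\lambda^{(\nu)}_\num\gtrsim2^{\nu(n+\Theta')}.
\]
\end{lem}

\begin{proof}
Choose $z\in\Rn$ and $\eps>0$ such that $s_1:=s(z)+\eps$, $p_1:=p(z)+\eps$ and $u_1:=u^*(z)+2\eps$ satisfy $n(1-p_1)_+/u_1-s_1\ge\Theta'$. Choose $\rho\in(0,1)$ such that $s\le s_1$, $p\le p_1$ and $u\le u_1$ on $B_{2\rho}(z)$, and let $U:=B_\rho(z)$.

Put $H:=2^{\nu n/u_1}$ if $p_1<1$, and $H:=1$ otherwise. Let $\Gamma$ be the set of all $m\in\lceil H^{p_1/n}\rceil\Zn$ with $Q_\num\subset U$. The spacing $\ell:=2^{-\nu}\lceil H^{p_1/n}\rceil$ of these cubes tends to $0$, since $p_1<u_1$. Hence $\#\Gamma\approx2^{\nu n}H^{-p_1}$. The coefficients $\lambda^{(\nu)}_\num:=2^{-\nu s_1}H$, $m\in\Gamma$, thus have the required sum. It remains to show that $g:=H\sum_{m\in\Gamma}\chi_\num$ satisfies $\|g\|_X\lesssim1$.

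For all $y$ and all $r\le1$,
\[
r^{-n}\int_{B_r(y)}(r^{n/u_1}g)^{p_1}dx\lesssim1 .
\]
Indeed, for $r\ge\ell$ the mean of $g^{p_1}$ over the ball is bounded. For $r<\ell$ the ball meets boundedly many of the cubes, and the expression is $\lesssim(2^\nu r)^{np_1/u_1}\min\{1,(2^\nu r)^{-n}\}\le1$.

If $r\le\rho/2$ and $B_r(y)$ meets $U$, then $B_r(y)\subset B_{2\rho}(z)$, and \eqref{logH} gives
\[
\int_{B_r(y)}\big(r^{n/u(y)-n/p(y)}g(x)\big)^{p(x)}dx\lesssim r^{-n}\int_{B_r(y)}\big(1+(r^{n/u_1}g)^{p_1}\big)dx\lesssim1 .
\]
For $r>\rho/2$ it suffices to note that $\int g(x)^{p(x)}dx\le\int_U(1+g^{p_1})\,dx\lesssim1$.
\end{proof}

\begin{thm}\label{nec2}
\begin{itemize}
\item[(i)] If synthesis holds for $[K,L,M]$-molecules, then $M\ge n+s^++\Theta$.
\item[(ii)] If $L<\Theta$ or $M<n+\Theta$, there are $\lambda\in e$ and $[K,L,M]$-molecules such that $\sum_\nu\sum_m\lambda_\num\mu_\num$ diverges in $\SSn$.
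\end{itemize}
\end{thm}

\begin{proof}
Take $\Theta'<\Theta$, and $U$ and $\lambda^{(\nu)}$ from Lemma \ref{extremal}.

(i) Let $s'<s^+$ and let $U'$ be a ball on which $s\ge s'$. For $x\in U'$ and $Q_\num\subset U$ we have $1+2^\nu|x-x_\num|\lesssim2^\nu$. So one and the same function
\begin{equation}\label{remote}
\mu_\num:=c\,2^{-\nu M}\sum_{k:\,Q_{\nu,k}\subset U'}\psi_{\nu,k}
\end{equation}
is a molecule for each of these cubes. Let $f:=\sum_m\lambda^{(\nu)}_\num\mu_\num$. By \eqref{test}, $\kappa_\nu*f\gtrsim2^{\nu(n+\Theta'-M)}$ on a subset of $U'$ whose measure is bounded below. Theorem \ref{means} and \eqref{synth} give $2^{\nu(s'+n+\Theta'-M)}\lesssim1$ for all large $\nu$. Hence $M\ge n+s'+\Theta'$.

(ii) Choose $\Theta'$ and $\eps>0$ with $\min\{L+n,M\}<n+\Theta'-\eps$. By \eqref{tri}, the sum $\lambda:=\sum_\nu2^{-\nu\eps}\lambda^{(\nu)}$ over all large $\nu$ lies in $e$. If $L+n\le M$, take $\mu_\num:=c\,\psi_\num$ and $\phi\in C_c^\infty(\Rn)$ equal to $x_1^L$ on $U$. Then $\langle\mu_\num,\phi\rangle=c(-1)^LL!\,2^{-\nu(L+n)}$ for $Q_\num\subset U$. Otherwise take $\mu_\num:=c\,2^{-\nu M}\psi$ for these cubes, and $\phi:=\overline\psi$. In both cases $|\sum_m\lambda_\num\langle\mu_\num,\phi\rangle|\to\infty$ as $\nu\to\infty$.
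\end{proof}

We collect what has been proved.

\begin{cor}\label{iff}
Let $w_j=2^{js(\cdot)}$ with $s\in C^{\log}_{\rm loc}(\Rn)$.
\begin{itemize}
\item[(i)] Synthesis holds for $[K,L,d]$-atoms if and only if
\[
K>s^+\quad\text{and}\quad L>\sup_x\big(\sigma_{p(x),q(x)}-s(x)\big).
\]
\item[(ii)] Suppose that $s$ has a limit at infinity, or that $p_\infty\ge1$, or that $u=p$. Let $M\ne n+s^++\Theta$. Then synthesis holds for $[K,L,M]$-molecules if and only if $K$ and $L$ are as in {\rm(i)} and
\[
M>\max\Big\{J^+,\ \sup_x\big(J(x)-s(x)\big),\ n+s^++\sup_x\big(\theta(x)-s(x)\big)\Big\}.
\]
\item[(iii)] If $s$ is constant, synthesis holds for $[K,L,M]$-molecules if and only if
\[
K>s,\qquad L>\sigma_{p^-,q^-}-s,\qquad M>n+\sigma_{p^-,q^-}+(-s)_+ .
\]
\end{itemize}
\end{cor}

\begin{proof}
Necessity is contained in Theorems \ref{nec1} and \ref{nec2}. Sufficiency follows from Theorem \ref{main}, with $M$ large in (i) and $\alpha=0$ in (iii). In (ii) the last term of \eqref{Mb} is redundant. If $\omega=0$, it is at most $J^+$. If $p_\infty\ge1$, it is at most $n+s^+-s^-\le n+s^++\Theta$. If $u=p$, then $\theta(x)=\sigma_{p(x)}$, so $\Theta\ge\sigma_{p_\infty}-\liminf_{|x|\to\infty}s(x)$, and the term is again at most $n+s^++\Theta$.
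\end{proof}

\begin{rem}
At $M=n+s^++\Theta$ the answer depends on finer data. Let $p=u=2$ and $q\ge2$. Let $s>0$ be smooth and constant outside a compact set, with $s=s^-$ on a ball $U$ and $s=s^+>s^-$ on a ball $U'$. Take $K>s^+$ and the critical value $M=n+s^+-s^-$. Then \eqref{local} holds for every $L$.

If $q\equiv2$, the expression \eqref{far} is $\lesssim\eta_{0,M}*g_j(\gamma)$. Young's inequality in $L_2$ gives the conclusion of Lemma \ref{tails}, so synthesis holds.

If $q=3$ on $U$ and $q=2$ on $U'$, take the molecules \eqref{remote} and $\lambda_\num:=\epsilon_\nu2^{-\nu s^-}$ for $Q_\num\subset U$, on $V$ large levels. Then $\|\lambda\|_e\lesssim V^{1/3}$, whereas Theorem \ref{means}, \eqref{test} and \eqref{signs} give $\mathbb E\|f\|_\E^2\gtrsim V$. So synthesis fails.
\end{rem}

\begin{rem}
Outside the three cases of Corollary \ref{iff}(ii) we do not determine the critical decay for every $s$. However, the last term of \eqref{Mb} cannot be omitted. Let $p=q<1$ and $u>p$ be constant, and let $s>0$ be smooth, nonconstant and $\Zn$-periodic with $s(0)=s^-$. For a large $\nu$ and $|k|\le I$ put
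\[
\lambda_{\nu,2^\nu k}:=1,\qquad\mu_{\nu,2^\nu k}:=c\,2^{-\nu M}\sum_{m:\,x_\num\in D_{0,k}}\psi_\num .
\]
If $I$ is large in terms of $\nu$, then $\|\lambda\|_e\lesssim2^{\nu(s^--n/p)}I^{n/u}$. Theorem \ref{means} and \eqref{test} give $\|f\|_\E\gtrsim2^{\nu(s'-M)}I^{n/u}$ for every $s'<s^+$. Hence synthesis requires $M\ge n/p+s^+-s^-=n+\sigma_{p_\infty}+\omega$, which in this example exceeds all the other bounds on $M$.
\end{rem}

\end{document}
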